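# Classification and stability of the soliton, kink and antikink solutions of a two-component Degasperis–Procesi equation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Zhou, Tian and Fan found solitons, kinks and antikinks of a two-component Degasperis–Procesi equation under a constraint on the integration constants. We remove the constraint and then study the stability of these waves. Every kink and antikink is nonlinearly unstable. Every soliton whose first component vanishes at infinity is spectrally stable and linearly asymptotically stable, with no restriction on its amplitude. The stability proof combines an explicit transformation of the linearized system with a weighted energy inequality.

## 1. Introduction

A traveling wave can be observed only if it survives small disturbances, so the construction of such waves leads directly to the question of their stability. Both problems have been studied extensively for the Degasperis–Procesi equation [1]

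$$m_t+um_x+3u_xm=0,\qquad m=u-u_{xx}. \tag{1.1}$$

Vakhnenko and Parkes [2] gave its traveling waves in parametric form, and Lenells [3] classified the weak ones. Li, Liu and Wu [4] proved that its smooth solitons are spectrally stable. Deng, Johnson and Lafortune [5] used integrability to prove their linear asymptotic stability. Chen, Liu and Qiao [6] treated the stability of solitons of a generalized two-component Camassa–Holm system by a Hamiltonian method. For several other two-way wave models, stability in exponentially weighted spaces was established for small waves [7, 8].

We consider the system

$$m_t+um_x+3u_xm+v_x=0,\qquad v_t+(uv)_x=0. \tag{1.2}$$

Zhou, Tian and Fan [9] found solitons, kinks and antikinks of (1.2) when the speed $c$ and the integration constants $g,h$ satisfy $h=3c(c^2-8g)/32$. Their system is printed as

$$m_t+um_x+3u_xm=v_x,\qquad v_t=(uv)_x, \tag{1.3}$$

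but the profile equations they analyze, [9, (2.3)], are those of (1.2). The distinction matters, since (1.3) has no smooth kinks (Remark 3.1). We know of no earlier stability result for either system.

We prove the following results for (1.2) with $v\not\equiv0$.

1. All smooth solitons, kinks and antikinks are given by explicit formulas (Theorems 2.1 and 3.1).
2. All kinks and antikinks, and all solitons with $v<0$, are nonlinearly unstable (Theorem 4.1).
3. All solitons with $u\to0$ at infinity are spectrally stable and linearly asymptotically stable (Theorem 5.1). Linear asymptotic stability persists on an open subset of the full family of solitons (Corollary 5.1).

The third is the main result. Its proof uses neither integrability, a Hamiltonian structure, nor smallness of the wave. The weighted setting is due to Pego and Weinstein [10, 7]. The strategy of transforming a linearized equation before estimating it goes back to Martel [11], Mizumachi and Pego [12], and Kowalczyk, Martel and Muñoz [13]. The new ingredients here are the transformation (5.4) and the inequality in Lemma 5.3.

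Section 2 determines the connecting orbits of the traveling wave system, and Section 3 gives the corresponding solutions. Sections 4 and 5 treat instability and stability. Section 6 concludes.

## 2. Homoclinic and heteroclinic orbits of the traveling wave system

For bounded solutions, (1.2) is equivalent to

$$u_t+uu_x+p_x=0,\qquad v_t+(uv)_x=0,\qquad p=(1-\partial_x^2)^{-1}\left(\tfrac32u^2+v\right). \tag{2.1}$$

Put $u=\varphi(\xi)$, $v=\psi(\xi)$, $\xi=x-ct$ and $w=c-\varphi$. One integration of (1.2) gives

$$(w^2/2)_{\xi\xi}=2\varphi^2-c\varphi+\psi+g,\qquad w\psi=h. \tag{2.2}$$

We consider smooth nonconstant profiles with finite limits at $\pm\infty$. Such a profile is a *soliton* if the limits agree, and a *kink* or *antikink* otherwise.

If $h=0$, then $\psi$ vanishes where $w\ne0$ and is constant on each interval where $w=0$. Hence $\psi\equiv0$, which is the case (1.1). We therefore assume $h\ne0$. Then $w$ is bounded away from zero, and the symmetry $(u,x,c)\mapsto(-u,-x,-c)$ allows us to take $w>0$.

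As in [2], we change the independent variable by $d\xi=w\,ds$. System (2.2) has the first integral

$$w_s^2=W(w)=w^4-2cw^3+(c^2+g)w^2+2hw+\mathrm{const}.$$

Let $(u_0,v_0)$ be a limit of the profile, and set

$$\sigma=c-u_0,\qquad d=c-2u_0,\qquad \beta=cu_0+v_0 .$$

The limit is an equilibrium, so $W(\sigma)=W'(\sigma)=0$. Using $h=\sigma v_0$ and comparing coefficients, we obtain

$$w_s^2=(w-\sigma)^2\left[(w-u_0)^2-\beta\right]. \tag{2.3}$$

**Theorem 2.1.** *Let $u_0<c$ and $v_0\neq0$.*

*(1) A soliton of speed $c$ with limit $(u_0,v_0)$ exists if and only if*
$$0<\beta<d^2\quad\text{and}\quad u_0+\sqrt\beta\,\operatorname{sgn}d>0. \tag{2.4}$$

*(2) A kink or antikink of speed $c$ with $(u_0,v_0)$ as one limit exists if and only if $\beta=0$, $u_0>0$ and $d\ne0$.*

*In each case the profile is unique up to translation and reflection of $\xi$.*

*Proof.* A homoclinic orbit corresponds to a simple positive zero of $W$ such that $W>0$ between this zero and $\sigma$. Simple zeros occur only when $\beta>0$, and then only at $u_0\pm\sqrt\beta$. If $d^2\le\beta$, then $\sigma=u_0+d$ lies in the closed interval between these points, where $W\le0$. If $d^2>\beta$, the zero adjacent to $\sigma$ is $u_0+\sqrt\beta\operatorname{sgn}d$. This proves (1).

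A heteroclinic orbit corresponds to a second positive double zero. This means $\beta=0$ and $0<u_0\ne\sigma$, which proves (2). In both cases (2.3) determines the orbit. ∎

## 3. Soliton, kink and antikink solutions of Eqs. (1.2)

Integrating (2.3) along these orbits, and then integrating $d\xi=w\,ds$, gives the complete list.

**Theorem 3.1.** *Up to translation and the symmetry above, the solitons of (1.2) with $v\not\equiv0$ are*

$$\begin{aligned}
\varphi&=u_0+\frac{k^2\operatorname{sgn}d}{|d|+\sqrt\beta\cosh ks},\qquad \psi=\frac{\sigma v_0}{c-\varphi},\\
\xi&=\sigma s-2\operatorname{sgn}d\;\operatorname{artanh}\left(\sqrt{\frac{|d|-\sqrt\beta}{|d|+\sqrt\beta}}\,\tanh\frac{ks}2\right),
\end{aligned}\tag{3.1}$$

*where $u_0<c$, $v_0\ne0$, (2.4) holds and $k=\sqrt{d^2-\beta}$. The kinks and antikinks are*

$$\varphi=\frac c2\pm a\tanh as,\qquad \psi=-\frac{c\,(c^2/4-a^2)}{c-\varphi},\qquad \xi=\frac{cs}2\mp\ln\cosh as, \tag{3.2}$$

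*where $0<a<c/2$. In particular, $\psi<0$ on every kink and antikink.*

**Remark 3.1.** (1) The constraint in [9] says that $\varphi=c/4$ is an equilibrium. The kinks found there are the case $a=c/4$ of (3.2).

(2) If the last inequality in (2.4) is reversed, the odd function $\xi(s)$ decreases at $s=0$ and increases for large $|s|$. Then (3.1) is a loop-like parametric solution, of the kind asked about in [9]. Its second component is unbounded at the vertical tangents.

(3) System (1.3) has no smooth kink or antikink. Its profiles satisfy

$$((\varphi-c)\varphi_\xi)^2=\widetilde W(\varphi),\qquad \widetilde W'=2(\varphi-c)f,\qquad f=2\varphi^2-c\varphi+g-\frac h{\varphi+c}.$$

If $h\ne0$, then $\varphi+c$ stays away from zero. Suppose the limits are $A<B$. Both $f$ and $\widetilde W$ vanish at $A$ and $B$, and $\widetilde W\ge0$ on $[A,B]$.

If $c\in(A,B)$, then $\widetilde W(c)=0$ and Rolle's theorem gives four zeros of $f$, which is impossible. Otherwise $f$ has a third zero $M\in(A,B)$, so $h\neq0$ and

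$$(\varphi+c)f=2(\varphi-A)(\varphi-M)(\varphi-B),\qquad A+M+B=-c/2 .$$

The sign of $\widetilde W'$ near $A$ forces $(\varphi-c)/(\varphi+c)>0$ on $(A,B)$. Hence $|A+M+B|>3|c|$, a contradiction.

## 4. Instability of the kink and antikink solutions

We first record the local theory. Let $x(y,t)$ be the flow of $u$, so that $v(x,t)\,x_y=v(y,0)$. Then (2.1) becomes

$$x_{tt}(y)=\frac12\int\operatorname{sgn}(y-y')\,e^{-|x(y)-x(y')|}\left(\tfrac32x_t^2x_y+v(\cdot,0)\right)(y')\,dy'. \tag{4.1}$$

For bounded continuous $v(\cdot,0)$, this is a locally Lipschitz ordinary differential equation for $(x-y,x_t)\in C_b^1\times C^1_b$ on the set $\inf x_y>0$. It has a unique solution, which continues as long as $\|u\|_{W^{1,\infty}}$ stays bounded.

Differentiating (4.1) in $y$ shows that $\nu=1/v$ satisfies

$$\ddot\nu=1-q\nu,\qquad q=p-\tfrac32u^2, \tag{4.2}$$

along particle paths. An equation of this type is familiar from the Euler–Poisson system [14]. At a constant state, $q=v$.

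**Theorem 4.1.** *Let $(\varphi,\psi)$ be a kink or antikink (3.2), or a soliton with $\psi<0$. There exist $\delta>0$ and functions $f\in C_c^\infty$, arbitrarily small in $H^1$, such that the solution with data $(\varphi,\psi+f)$ satisfies*

$$\inf_{a\in\mathbb R}\Big(\|u(t)-\varphi(\cdot-a)\|_{W^{1,\infty}}+\|v(t)-\psi(\cdot-a)\|_{L^\infty}\Big)\ge\delta \tag{4.3}$$

*at some time in its interval of existence.*

*Proof.* Fix $\chi\in C_c^\infty(-1,1)$ with $\chi(0)=1$, and put

$$f(x)=-\varepsilon\chi\big((x-x_0)/\ell\big),\qquad \ell=\varepsilon^{3/2}.$$

Then $\|f\|_{H^1}=O(\varepsilon^{1/4})$. Suppose that (4.3) never holds. The solution is then global, and we can choose shifts $a(t)$, with $a(0)=0$, for which the distance is less than $\delta$. All constants below are independent of $\varepsilon$ and $x_0$.

Let $\gamma^2=-\psi(+\infty)/2$. If $\delta$ is small, then $v$, $\nu$, $u$, $u_t$ and $q_x$ are uniformly bounded, and

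$$q(x,t)\le-\gamma^2\qquad\text{for }x\ge a(t)+C .$$

We also require $4\delta<\inf_{|a|\ge1}\|\varphi-\varphi(\cdot-a)\|_\infty$. The bound on $u_t$ then gives $|a(t)-a(t')|<1$ whenever $|t-t'|$ is below a fixed constant. Hence $|a(t)|\le C(1+t)$.

Follow the particles starting at $x_0$ and $x_0+\ell$, labeled 1 and 2. Put $\Delta=\nu_1-\nu_2$ and $t_*=(2/\gamma)\ln(1/\varepsilon)$. For small $\varepsilon$ we have $\Delta(0)\ge c_1\varepsilon$ with $c_1>0$. Since $\dot\nu=\nu u_x$, we can take $x_0$ so large that $|\dot\Delta(0)|\le\ell$ and $q_1\le-\gamma^2$ on $[0,t_*]$.

The integral of $v$ between the two particles is conserved, so their distance stays below $C\ell$. By (4.2), as long as $\Delta\ge0$ and $t\le t_*$,

$$\ddot\Delta=-q_1\Delta-(q_1-q_2)\nu_2\ge\gamma^2\Delta-C\ell .$$

Therefore $\Delta(t)\ge(c_1\varepsilon-C\ell)\cosh\gamma t$ on $[0,t_*]$. For small $\varepsilon$ this gives $\Delta(t_*)\ge c_1/(4\varepsilon)$, which contradicts the bound on $\nu$. ∎

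## 5. Stability of the soliton solutions

Now let $u_0=0$. By Theorem 2.1, a soliton exists exactly when $0<v_0<c^2$. The scaling $(u,v)(x,t)\mapsto(cu,c^2v)(x,ct)$ reduces the problem to $c=1$. Write $v_0=b^2$ with $0<b<1$, so that $k=\sqrt{1-b^2}$.

From now on a prime denotes $\partial_s$. We have

$$\varphi=\frac{k^2}{1+b\cosh ks},\qquad n:=-\frac{\varphi'}{\varphi}=\frac{kb\sinh ks}{1+b\cosh ks},$$

and

$$w+\varphi=1,\qquad w'=n\varphi,\qquad n'=w\varphi,\qquad w^2-n^2=b^2,\qquad \psi=b^2/w. \tag{5.1}$$

The linearization of (2.1) in the moving frame is

$$U_t=(wU-\pi)_\xi,\qquad V_t=(wV-\psi U)_\xi,\qquad \pi=(1-\partial_\xi^2)^{-1}(3\varphi U+V). \tag{5.2}$$

We write it as $Z_t=\mathcal AZ$, with $Z=(U,V)$. Let $\mathcal X$ be the space with norm

$$\|Z\|^2=\int e^{k\xi}\left(U^2+U_\xi^2+V^2\right)d\xi .$$

Since $\xi-s$ is bounded and $b\le w<1$, replacing $\xi$ by $s$ gives an equivalent norm. Since $k/2<1$, the operator $\mathcal A-\partial_s$ is bounded on $\mathcal X$ and on its higher-order analogues. Hence $\mathcal A$ generates a $C_0$ group on each of these spaces.

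Let $Z_0=\partial_\xi(\varphi,\psi)$ and $Z_1=\partial_c(\varphi,\psi)|_{c=1}$, where the latter derivative is taken at fixed $\xi$ and $v_0$. Both are $O((1+|\xi|)e^{-k|\xi|})$, together with their derivatives. They satisfy $\mathcal AZ_0=0$ and $\mathcal AZ_1=-Z_0$. Put $\mathcal N=\operatorname{span}\{Z_0,Z_1\}$.

**Theorem 5.1.** *Let $0<b<1$.*

*(1) There are $C,\eta>0$ such that, for every $Z\in\mathcal X$, there are constants $\alpha_0,\alpha_1$ with*

$$\left\|e^{t\mathcal A}Z-(\alpha_0-\alpha_1t)Z_0-\alpha_1Z_1\right\|\le Ce^{-\eta t}\|Z\|,\qquad t\ge0 .$$

*(2) The spectrum of $\mathcal A$ in the unweighted space $H^1\times L^2$ lies on the imaginary axis.*

### 5.1. Transformation of the linearized system

Put $D=\partial_t-\partial_s$, $R=wV$, $\Pi=\pi_\xi$ and $\mu=n\varphi/w$. Then (5.2) reads

$$DU=\mu U-\Pi,\qquad DR=-(\psi U)',\qquad \pi'=w\Pi,\qquad \Pi'=w\pi-3w\varphi U-R. \tag{5.3}$$

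By (5.1), $n\mu+\psi=w-n^2=b^2+w\varphi$. Define

$$F=w^2U+nU'-R,\qquad S=(w-n^2)U-w\pi-n\Pi, \tag{5.4}$$

and set $X=-S'$, $Y=X-nF$ and $z=X+S$.

**Lemma 5.1.** *For every smooth solution of (5.2), the function $Q$ defined in (5.8) below satisfies*

$$\begin{aligned}
DF&=-X+\varphi Y,\\
Dz&=-Q+b^2F+n\varphi Y,\\
Q'&=-Q+b^2F-(w-n)\varphi Y .
\end{aligned}\tag{5.5}$$

*Proof.* Let $J=wU-\pi$, so that $J'=wU_t$. From (5.1) and (5.3),

$$S'=n\varphi(1+w)U+(w-n^2)U'-n\pi-w\Pi+nR=wU_t+nJ-nF .$$

Thus $Y=-wU_t-nJ$. Using $n(\mu U)'+(\psi U)'=(w-n^2)U'-nw\varphi U$, we also find

$$DF=w^2U_t-n^2U'-nw\pi+nR=-nF-wY. \tag{5.6}$$

This is the first equation of (5.5).

Next put $T=F+S-(D-n)Y$. Since $D(wU)=-w\Pi$, we have

$$\begin{aligned}
F+S&=nU_t+wJ-R+\psi U,\\
-(D-n)Y&=-(w\Pi+nwU+n\pi)_t-(w\varphi+n^2)J .
\end{aligned}$$

Hence $T=(n\varphi U-w\Pi-n\pi)_t+b^2J-R+\psi U$. Differentiating and using $(R-\psi U)'=R_t$, we get

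$$T'=\left[n\varphi U'-\varphi R-n\Pi-w\pi+(w-n^2+w^2\varphi)U\right]_t=(S+\varphi F)_t. \tag{5.7}$$

Define

$$Q=T-S_t-S-Y-(\varphi+n)F. \tag{5.8}$$

We have $z=Y+nF+S$, $S'=-Y-nF$ and $DY=nY+F+S-T$. With (5.6) and (5.7), these give

$$\begin{aligned}
Dz&=S_t+S+Y-T+(1+n-n^2-w\varphi)F+n\varphi Y,\\
Q'&=S_t+S+Y-T+(1+n-n^2-w\varphi)F+(n-w)\varphi Y .
\end{aligned}$$

Since $1+n-n^2-w\varphi=\varphi+n+b^2$, the last two equations of (5.5) follow. ∎

### 5.2. The weighted energy

Set

$$\mathcal E(Z)=\int e^{ks}\left(AF^2+z^2\right)ds,\qquad A=b^2+\tfrac34k^2 .$$

Integration by parts gives $\int e^{ks}z^2\,ds=\int e^{ks}(S'^2+(1+k)S^2)\,ds$. Also, $\mathcal E(Z)\le C\|Z\|^2$. Write $P=kF$ and $\tau=n/k\in(-1,1)$.

**Lemma 5.2.** *For data in $C_c^\infty$, we have $\dfrac{d\mathcal E}{dt}=-k\displaystyle\int e^{ks}\Phi\,ds$, where*

$$\begin{aligned}
\Phi&=X^2+\tfrac32PX+\tfrac34P^2-2\varphi Y\left(\tfrac34P+\tau X\right)+G-\frac{2\varphi}{k}YL,\\
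G&=b^2(F-Q)^2+(1+k)\Big(S+\frac Q{1+k}\Big)^2+\frac{k^3}{1+k}Q^2,\\
L&=b^2F+wS-k(w-n)Q .
\end{aligned}$$

*Proof.* The solution lies in all the weighted Sobolev spaces, so integrations by parts produce no boundary terms. By (5.5),

$$-\frac{d\mathcal E}{dt}=\int e^{ks}\left[k(AF^2+z^2)+2AF(X-\varphi Y)+2z(Q-b^2F-n\varphi Y)\right]ds .$$

Add $0=\int\left[e^{ks}(2SQ+kS^2-kQ^2)\right]'ds$, using $S'=-X$ and the last equation of (5.5). The terms in $XQ$, $XS$ and $FS$ cancel, and the bracket becomes

$$\begin{aligned}
&k\left[AF^2+X^2+(1+k)S^2+2SQ+(2-k)Q^2-2b^2FQ\right]\\
&\quad+2(A-b^2)FX-2\varphi Y\left[AF+nX+wS-k(w-n)Q\right].
\end{aligned}$$

This equals $k\Phi$. ∎

**Lemma 5.3.** *For each $b\in(0,1)$, the quadratic form $\Phi$ in $(F,X,S,Q)$ is positive definite, uniformly in $s$.*

*Proof.* The coefficients are continuous functions of $\tau\in[-1,1]$, so it suffices to prove definiteness at each such $\tau$. By (5.1),

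$$w^2-\tau^2=b^2(1-\tau^2),\qquad \frac{\varphi}{k^2}=\frac{1-\tau^2}{1+w},\qquad |\tau|\le w\le1. \tag{5.9}$$

*Step 1: reduction to two variables.* Let $y=1-\tau-\varphi/k^2$. By (5.9), $0\le y\le(1-\tau)^2/2$. We can write

$$L=b^2(F-Q)+w\Big(S+\frac Q{1+k}\Big)-\frac{k^2\big(w+(1+k)y\big)}{1+k}\,Q .$$

The Cauchy–Schwarz inequality gives $L^2\le\Gamma G$, where

$$\Gamma=b^2+w^2+2kwy+k(1+k)y^2\le b^2+w^2+(1-\tau)^2w+\tfrac12(1-\tau)^4 .$$

Therefore $G-2\varphi YL/k\ge-\varphi^2\Gamma Y^2/k^2\ge-\varphi H(w)Y^2$, with

$$H(w)=\frac{w^2-\tau^2+(1-\tau^2)\left[w^2+(1-\tau)^2w+\frac12(1-\tau)^4\right]}{1+w}.$$

Substituting $X=Y+\tau P$, we obtain

$$\Phi\ge(1-2\tau\varphi-\varphi H)Y^2+2\left[\tau+\tfrac34-\varphi\left(\tau^2+\tfrac34\right)\right]YP+EP^2, \tag{5.10}$$

where $E=\tau^2+\frac32\tau+\frac34>0$. Sixteen times the determinant of this form is

$$\Lambda=3+6(3-4\tau^2)\varphi-(3+4\tau^2)^2\varphi^2-16E\varphi H(w).$$

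It is enough to show that $\Lambda>0$. Indeed, (5.10) then gives $\Phi>0$ unless $Y=P=0$. In that case $F=X=0$ and $\Phi=G$, which is positive unless $S=Q=0$.

*Step 2: reduction to two polynomials in $\tau$.* Fix $\tau$. The numerator of $H$ is quadratic in $w$, and its value at $w=-1$ is

$$(1-\tau^2)\left[2-(1-\tau)^2+\tfrac12(1-\tau)^4\right]\ge0 .$$

Hence $H$ is convex for $w>-1$. Put $r=|\tau|$ and write $\varphi=\theta(1-r)$ with $0\le\theta\le1$. Then $H(w)\le(1-\theta)H(1)+\theta H(r)$, and so

$$\Lambda\ge3(1-\theta)^2+\left[6+(1-r)(18-24r^2-K_1)\right]\theta(1-\theta)+K_2\theta^2, \tag{5.11}$$

where

$$\begin{aligned}
K_1&=(4\tau^2+6\tau+3)(1-\tau^2)\left[4+2(1-\tau)^2+(1-\tau)^4\right],\\
K_2&=3+6(3-4r^2)(1-r)-(3+4r^2)^2(1-r)^2\\
&\qquad-2(4\tau^2+6\tau+3)(1-r)^2\left[2r^2+2r(1-\tau)^2+(1-\tau)^4\right].
\end{aligned}$$

*Step 3: the bounds $K_1<26$ and $K_2>1/3$.* Substitute $r=\zeta/(1+\zeta)$ with $\zeta\ge0$, and multiply by $(1+\zeta)^8$. This gives polynomials in $\zeta$ with the following coefficients. The last column is also the value at $r=1$.

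| | $1$ | $\zeta$ | $\zeta^2$ | $\zeta^3$ | $\zeta^4$ | $\zeta^5$ | $\zeta^6$ | $\zeta^7$ | $\zeta^8$ |
|---|---|---|---|---|---|---|---|---|---|
| $26-K_1,\ \tau=r$ | 5 | 22 | 31 | 18 | 38 | 116 | 164 | 104 | 26 |
| $26-K_1,\ \tau=-r$ | 5 | 58 | 283 | 746 | 1158 | 1068 | 556 | 152 | 26 |
| $3K_2-1,\ \tau=r$ | 17 | 172 | 515 | 634 | 209 | −140 | −61 | 46 | 8 |
| $3K_2-1,\ \tau=-r$ | 17 | 100 | 155 | 154 | 161 | 4 | −61 | 46 | 8 |

Since $61^2<4\cdot161\cdot8$, the $\zeta^6$ terms are dominated by the $\zeta^4$ and $\zeta^8$ terms. Since $140^2<4\cdot634\cdot46$, the negative $\zeta^5$ term is dominated by the $\zeta^3$ and $\zeta^7$ terms. All four polynomials are therefore positive.

The bracket in (5.11) is now at least $6-8(1-r)(1+3r^2)$. This is at least $-2$, because $3r(1-r)\le1$ implies $(1-r)(1+3r^2)\le1$. Consequently

$$\Lambda\ge\tfrac13\big(3(1-\theta)-\theta\big)^2+\left(K_2-\tfrac13\right)\theta^2>0 .\qquad\blacksquare$$

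By Lemmas 5.2 and 5.3 and density, there is $\eta_0>0$ such that

$$\mathcal E(e^{t\mathcal A}Z)\le e^{-2\eta_0t}\,\mathcal E(Z)\qquad\text{for all }Z\in\mathcal X,\ t\ge0. \tag{5.12}$$

### 5.3. Return to the original variables

**Lemma 5.4.** *The energy $\mathcal E$ vanishes on $\mathcal N$, and $\operatorname{dist}(Z,\mathcal N)^2\le C\,\mathcal E(Z)$ for all $Z\in\mathcal X$.*

*Proof.* Applying (5.12) to the stationary solution $Z_0$ shows that $F=S=0$ for $Z_0$. The solution $Z_1-tZ_0$ then has constant energy, so $F=S=0$ for $Z_1$ as well.

For general $Z$, (5.4) gives

$$U=\frac{S+w\pi+n\Pi}{w-n^2},\qquad R=w^2U+nU'-F, \tag{5.13}$$

where $w-n^2\ge b^2$. Insert these expressions into the last equation of (5.3). The coefficient of $\Pi'$ becomes $w/(w-n^2)\ge1$. Thus $\mathbf y=(\pi,\Pi)$ solves a system

$$\mathbf y'=M(s)\mathbf y+\mathbf f,\qquad |\mathbf f|\le C(|F|+|S|+|S'|).$$

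As $s\to\pm\infty$, the homogeneous system tends to $\pi''=\pi-b^{-2}(1\pm k\partial_s)^2\pi$, that is, $(\partial_s\pm k)^2\pi=0$. Its evolution operator from $s_1$ to $s$ is therefore bounded by $Ce^{-3k|s-s_1|/4}$ when $0\le s_1\le s$ or $s\le s_1\le0$.

Since $3k/4>k/2$, variation of constants from $s=0$ and Young's inequality bound $\mathbf y$ and $\mathbf y'$ in $L^2(e^{ks}ds)$. With (5.13), this gives

$$\|Z\|^2\le C\left(|\mathbf y(0)|^2+\mathcal E(Z)\right).$$

In particular, the map $Z\mapsto\mathbf y(0)$ is injective on the two-dimensional space $\mathcal N$, and so maps it onto $\mathbb R^2$. Subtracting an element of $\mathcal N$ from $Z$, we can arrange $\mathbf y(0)=0$ without changing $\mathcal E$. ∎

*Proof of Theorem 5.1.* (1) Let $N(t)$ be the orthogonal projection of $e^{t\mathcal A}Z$ onto $\mathcal N$. By (5.12) and Lemma 5.4,

$$\|e^{t\mathcal A}Z-N(t)\|\le Ce^{-\eta_0t}\|Z\| .$$

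The same bound follows for $N(t+t')-e^{t'\mathcal A}N(t)$ when $0\le t'\le1$. On $\mathcal N$ the group grows at most linearly. Hence $e^{-t\mathcal A}N(t)$ converges to some $\alpha_0Z_0+\alpha_1Z_1$, with error at most $C(1+t)e^{-\eta_0t}\|Z\|$. This proves (1) for any $\eta<\eta_0$.

(2) Let $\operatorname{Re}\lambda>0$. The resolvent equation is a first-order system in $\xi$ for $(U,\ wV-\psi U,\ \pi,\ \Pi)$. Its matrix has the same limit at both ends, and the eigenvalues $\kappa$ of this limit satisfy

$$(\lambda-\kappa)^2(1-\kappa^2)=b^2\kappa^2 .$$

Suppose that $\operatorname{Re}\kappa=-a\in[-k,0]$. Write $\lambda=\kappa+b\omega$ with $\omega^2=\kappa^2/(1-\kappa^2)$. Since $|1-\kappa^2|^2=(1+|\kappa|^2)^2-4a^2$ and $|\kappa|\ge a$,

$$2(\operatorname{Re}\omega)^2=|\omega|^2+\operatorname{Re}(\omega^2)\le\frac{1+|\kappa|^2}{|1-\kappa^2|}-1\le\frac{2a^2}{1-a^2}\le\frac{2a^2}{b^2}.$$

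This gives $\operatorname{Re}\lambda\le0$, a contradiction.

The limiting matrix is therefore hyperbolic, and every bounded homogeneous solution is $O(e^{-k\xi})$ at $+\infty$. A nonzero one would be an eigenfunction in $\mathcal X$ with $\operatorname{Re}\lambda>0$, which (1) excludes.

The system has exponential dichotomies of equal rank on the two half-lines and no nonzero bounded solution. It therefore has an exponential dichotomy on $\mathbb R$ [15], and its Green's function gives a bounded inverse of $\lambda-\mathcal A$. Finally, the reflection $\xi\mapsto-\xi$ conjugates $\mathcal A$ to $-\mathcal A$, which covers $\operatorname{Re}\lambda<0$. ∎

**Corollary 5.1.** *Fix $b\in(0,1)$. For all sufficiently small $|u_0|$, Theorem 5.1(1) also holds for the soliton of speed 1 with limit $(u_0,b^2)$, in the norm with weight $e^{\sqrt{1-b^2}\,s}$.*

*Proof.* In the variable $s$, the operator $\mathcal A-\partial_s$ is bounded. By (3.1), it depends continuously on $u_0$ in operator norm, and hence so does $e^{\mathcal A}$.

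At $u_0=0$, the spectrum of $e^{\mathcal A}$ consists of the eigenvalue 1, with algebraic multiplicity two, and a subset of a disc of radius less than 1. This separation and the total multiplicity near 1 persist for small $u_0$. The translation and speed derivatives of the perturbed soliton account for that multiplicity. On the complementary invariant subspace the spectral radius is less than 1, which gives exponential decay. ∎

## 6. Conclusion

We have found all smooth solitons, kinks and antikinks of (1.2) with $v\not\equiv0$. All of these waves with $v<0$, including every kink and antikink, are nonlinearly unstable. The solitons with $u\to0$ are spectrally stable and linearly asymptotically stable at every amplitude. Their nonlinear stability is not proved here. The stability of solitons with $v>0$ also remains open for backgrounds beyond those in Corollary 5.1.
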